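\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\scrD{{\mathcal D}}
\def\scrM{{\mathcal M}}
\def\e{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\SL{\operatorname{SL}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{A simple proof of the limit law for short incomplete Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Demirci Akarsu proved that short incomplete Gauss sums at a random argument have the same limit distribution as theta sums. We deduce her theorem from Poisson summation, the Cauchy--Schwarz inequality and mixing. The proof needs no Weil bound and no rate of equidistribution, and it treats all moduli $q\bmod 4$ at once. It also relaxes the condition on the length $N$ from $N/q^{3/4}\to\infty$ to $N/q^{1/2}\to\infty$.
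\end{abstract}

\maketitle

\section{Introduction}

Let $f:\RR\to\RR$ be Riemann integrable and of compact support, and put $e(t)=\e^{2\pi\ii t}$, $e_q(t)=e(t/q)$. This note is about the distribution of
\begin{equation}
g_f(p,q,N)=\sum_{h\in\ZZ}f\bigg(\frac hN\bigg)\,e_q(ph^2)
\end{equation}
as $p$ runs through the group $\ZZ_q^\times$ of units of $\ZZ_q=\ZZ/q\ZZ$. These incomplete Gauss sums are the values at $x=p/q$ of the theta sum
\begin{equation}
S_f(x,N)=\sum_{h\in\ZZ}f\bigg(\frac hN\bigg)\,e(xh^2).
\end{equation}

If $x$ is uniform in $\TT=\RR/\ZZ$, then $N^{-1/2}S_f(x,N)$ has a limit law $\nu_f$ on $\CC$. This is due to Marklof \cite{Marklof99}, following work of Jurkat and van Horne \cite{JvH} on the absolute value. At rational points, Demirci Akarsu and Marklof \cite{DM} found other limit laws when $N\asymp q$. Demirci Akarsu \cite{D} then showed that $\nu_f$ reappears for shorter sums. We prove her result in the following form.

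\begin{thm}\label{thm1}
Let $f$ be as above, let $a\in\NN$, and let $\scrD\subset\TT$ have positive measure and a boundary of measure zero. Suppose that
\begin{equation}\label{range}
q=a\ell\ \text{ with $\ell$ prime},\qquad \ell\to\infty,\qquad \frac Nq\to0,\qquad \frac{N^2}{q}\to\infty .
\end{equation}
Then, for every bounded continuous $F:\CC\to\RR$,
\[
\frac1{|\ZZ_q^\times\cap q\scrD|}\sum_{p\in\ZZ_q^\times\cap q\scrD}F\bigg(\frac{g_f(p,q,N)}{\sqrt N}\bigg)\to\int_\CC F\,d\nu_f .
\]
\end{thm}

Theorem 1 of \cite{D} makes the stronger assumption $N^{4/3}/q\to\infty$. (The condition $|\scrD|>0$ is implicit there.) Its general version \cite[Theorem 4]{D} gives the joint law with the complete Gauss sum. We prove that version too, in the range \eqref{range}, as Theorem \ref{thm2} in Section \ref{main}.

We keep the starting point of \cite{D}: pass from $p$ to its modular inverse, and compare the resulting average with an integral along a horocycle. In \cite{D} this takes a separate metaplectic computation at each of three cusps, Weil bounds for three kinds of Kloosterman sums, decay estimates for Fourier coefficients, and an asymptotic expansion of horocycle averages. Two observations replace all of these.

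First, only the prime factor $\ell$ of $q$ has to be inverted. The Gauss sums modulo $a$ can be left unevaluated, since their only effect is to move the base point of the horocycle (Lemma \ref{dual}). Second, the function to be averaged then has total variation $O(q^2/N^2)=o(\ell)$. It therefore suffices to have some cancellation in most Kloosterman sums of a large \emph{fixed} length. This follows from the fact that a quadratic equation modulo $\ell$ has at most two roots (Lemma \ref{corr}).

Rational points on horocycles of the modular surface have since been studied by Luethi \cite{Luethi}, Einsiedler, Luethi and Shah \cite{ELS}, Jana \cite{Jana}, and Burrin, Shapira and Yu \cite{BSY}. Together these papers cover all heights $q^{-\alpha}$ with $0<\alpha<2$, for general $q$. They rely on effective mixing or spectral estimates, and they do not work on the metaplectic cover, which carries the phase of $g_f$.

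Section \ref{prelim} lists the facts that we quote, and Section \ref{rational} contains the two observations. Smooth weights are treated in Section \ref{smooth} and general weights in Section \ref{riemann}. Section \ref{shorter} is a supplement which the main proof does not use. It shows that the last condition in \eqref{range} can be replaced by $N\to\infty$ in Theorem \ref{thm1}, as predicted in \cite{D}.

\section{Preliminaries}\label{prelim}

A bar denotes the inverse modulo $\ell$, a star denotes the complex conjugate, and $\widehat\psi(\xi)=\int_\RR\psi(t)e(-t\xi)\,dt$. We quote three classical facts.

\subsection*{Gauss sums}
Put $\gamma_q(p,n)=q^{-1/2}\sum_{h\in\ZZ_q}e_q(ph^2+nh)$. For coprime $p,q\in\NN$, Gauss's evaluation reads
\begin{equation}\label{gauss}
\gamma_q(p,0)=\epsilon_q\leg pq\quad(q\text{ odd}),\qquad
\gamma_q(p,0)=(1+\ii)\,\epsilon_p^{-1}\leg qp\quad(4\mid q).
\end{equation}
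Here $\leg\cdot\cdot$ is the Jacobi symbol, and $\epsilon_k=1$ or $\ii$ according as $k\equiv1$ or $3\bmod4$.

\subsection*{Theta functions}
See \cite[Sections 2--3]{Marklof99}, and \cite[Section 3]{Marklof03} for the representation (up to a rescaling of $t$). Let $G$ be the double cover of $\SL(2,\RR)$, with Iwasawa coordinates $(z,\phi)$, where $\operatorname{Im}z>0$ and $\phi\in\RR/4\pi\ZZ$. It acts on Schwartz functions by the Shale--Weil representation. The elements $u_x=(x+\ii,0)$, $d_N=(\ii/N^2,0)$ and $w=(\ii/4,\pi/2)$ act by
\begin{equation}\label{weil}
[u_x\psi](t)=e(xt^2)\psi(t),\qquad [d_N\psi](t)=N^{-1/2}\psi(t/N),\qquad w\psi=\e^{-\ii\pi/4}\widehat\psi .
\end{equation}
The theta function
\[
\Theta_\psi(g)=\sum_{h\in\ZZ}[g\psi](h)
\]
is continuous and left invariant under a lattice $\Gamma\subset G$, namely the image of the group $\Delta_1(4)$ of \cite{Marklof99,D}. We view it as a random variable on $\scrM=\Gamma\backslash G$ with the invariant probability measure $\mu$.

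By \eqref{weil}, $\Theta_\psi(u_xd_N)=N^{-1/2}S_\psi(x,N)$. The central element $w^2$ sends $\psi(t)$ to $-\ii\psi(-t)$. Hence $\Theta_\psi(gw^2)=-\ii\,\Theta_\psi(g)$, and so
\begin{equation}\label{sym}
\text{$\ii\,\Theta_\psi$ has the same law as $\Theta_\psi$.}
\end{equation}

\subsection*{Mixing}
By the Howe--Moore theorem \cite{HM}, if $\rho\in L^1(\mu)$ and $\Phi\in L^\infty(\mu)$, then $\int\rho(g)\Phi(gg')\,d\mu(g)\to\int\rho\,d\mu\int\Phi\,d\mu$ as $g'\to\infty$ in $G$.

\medskip
Mixing has the following standard consequence. We include Margulis's proof; cf.\ \cite{EM}.

\begin{lem}\label{horo}
Fix $g_1,g_2\in G$ and let $x$ be uniform in a bounded interval $I$. As $M\to\infty$, the law of $\Gamma g_1u_xd_Mg_2$ converges weakly to $\mu$.
\end{lem}

\begin{proof}
We may take $g_2=1$ and test against $\Phi\in C_c(\scrM)$. Let $\varepsilon>0$. Choose $\beta$, independently of $x$, uniformly from a small neighborhood of $1$ in the lower triangular subgroup of $G$. Then $d_M^{-1}\beta d_M$ is close to $1$ for all $M\ge1$. If the neighborhood is small enough, $\Phi(g_1u_xd_M)$ is therefore within $\varepsilon$ of $\Phi(g_1u_x\beta d_M)$. Since $\Gamma g_1u_x\beta$ has a density with respect to $\mu$, mixing gives $\EE\,\Phi(g_1u_x\beta d_M)\to\int\Phi\,d\mu$.
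\end{proof}

\section{Rational points on horocycles}\label{rational}

From now on $q=a\ell$ with $\ell>2a$ prime, and $M=q/N$. The main estimate of this section is the following.

\begin{prop}\label{sample}
Let $\chi$ be the trivial or the quadratic character of $\ZZ_\ell^\times$, and let $m\in\ZZ_\ell$. Put $\delta=1$ if $\chi$ is trivial and $m=0$, and $\delta=0$ otherwise. If $H\in C^1(\TT)$ and $|H|\le1$, then for every integer $1\le L\le\ell$,
\[
\bigg|\frac1\ell\sum_{r\in\ZZ_\ell^\times}\chi(r)\,e_\ell(m\overline r)\,H\Big(\frac r\ell\Big)-\delta\int_\TT H\,dx\bigg|\le\frac2{L^{1/4}}+\frac L\ell\,\|H'\|_1 .
\]
\end{prop}

Two lemmas precede the proof. The first supplies the function to which the proposition will be applied. It is a variant of the functional equation for incomplete Gauss sums; see \cite{FJK} and \cite[Theorem 3]{DM}.

\begin{lem}\label{dual}
For a Schwartz function $f$ and $b\in\ZZ$, set
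\begin{equation}\label{T}
T_b(x)=M^{-1/2}\sum_{n\in\ZZ}\gamma_a(b,n)\,\widehat f\Big(\frac nM\Big)\,e(xn^2).
\end{equation}
\begin{enumerate}
\item[(i)] We have $T_b(x)=\Theta_f(u_{b/a}d_aw^{-1}\,u_xd_M\,w)$.
\item[(ii)] If $p\in\ZZ_q^\times$ and $p\ell\equiv b\bmod a$, then
\[
\frac{g_f(p,q,N)}{\sqrt N}=\epsilon_\ell\leg{ap}{\ell}T_b\bigg(-\frac{\overline{4ap}}{\ell}\bigg).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For any $j\in\ZZ$ and $k\in\NN$, Poisson summation in each residue class modulo $k$ gives
\begin{equation}\label{poisson}
\Theta_\psi(u_{j/k}d_k)=k^{-1/2}\sum_{h\in\ZZ}\psi\Big(\frac hk\Big)e_k(jh^2)=\sum_{n\in\ZZ}\gamma_k(j,n)\,\widehat\psi(n).
\end{equation}
For (i), take $(j,k)=(b,a)$ and $\psi=w^{-1}u_xd_Mwf$, so that $\widehat\psi=u_xd_M\widehat f$.

For (ii), take $(j,k)=(p,q)$ and $\psi=d_{1/M}f$, so that $\widehat\psi=d_M\widehat f$. This yields
\[
\frac{g_f(p,q,N)}{\sqrt N}=M^{-1/2}\sum_{n\in\ZZ}\gamma_q(p,n)\,\widehat f\Big(\frac nM\Big).
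\]
It remains to write $h=\ell h_1+ah_2$ in $\gamma_q(p,n)$ and to complete the square modulo $\ell$:
\begin{equation}\label{crt}
\gamma_q(p,n)=\gamma_a(p\ell,n)\,\gamma_\ell(ap,n)=\gamma_a(b,n)\,\epsilon_\ell\leg{ap}\ell e_\ell(-\overline{4ap}\,n^2).
\end{equation}
Substituting this proves (ii).
\end{proof}

The second lemma is Kloosterman's elementary fourth moment bound \cite{Kl}, expressed in terms of correlations.

\begin{lem}\label{corr}
Let $\chi$ and $m$ be as in Proposition \ref{sample}, with $\delta=0$. Put $v(r)=\chi(r)e_\ell(m\overline r)$ for $r\in\ZZ_\ell^\times$, and $v(0)=0$. Then $C(k)=\sum_{r\in\ZZ_\ell}v(r)v(r+k)^*$ satisfies
\[
\sum_{k\in\ZZ_\ell}|C(k)|^2\le3\ell^2 .
\]
\end{lem}

\begin{proof}
We have $C(0)=\ell-1$. For $k\ne0$, the substitution $r=kt$ gives
\[
C(k)=\sum_{t\ne0,-1}\chi(t^2+t)\,e_\ell\big(m\overline k\;\overline{(t^2+t)}\big).
\]
If $m=0$, then $\chi$ is quadratic and $C(k)=\sum_{t\ne0,-1}\chi(1+\overline t)=-1$. If $m\ne0$, then $m\overline k$ runs through distinct residues. Extending the sum to all residues, we get by orthogonality
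\[
\sum_{k\ne0}|C(k)|^2\le\ell\cdot\#\{(t,t')\in\ZZ_\ell^2:\ t^2+t=t'^2+t'\}\le2\ell^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{sample}]
If $\delta=1$, we have a Riemann sum with one term omitted, and the error is at most $(1+\|H'\|_1)/\ell$.

If $\delta=0$, we average over shifts in the manner of van der Corput (compare also \cite{FKM}). For $1\le j\le L$ we have $\sum_{r\in\ZZ_\ell}|H(\frac{r+j}\ell)-H(\frac r\ell)|\le L\|H'\|_1$. Replacing $r$ by $r+j$ and averaging over $j$, we obtain
\begin{equation}\label{shift}
\bigg|\frac1\ell\sum_{r\in\ZZ_\ell}v(r)H\Big(\frac r\ell\Big)\bigg|\le\frac1\ell\sum_{r\in\ZZ_\ell}\bigg|\frac1L\sum_{j=1}^Lv(r+j)\bigg|+\frac L\ell\,\|H'\|_1 .
\end{equation}
By two applications of Cauchy--Schwarz and Lemma \ref{corr}, the square of the first term on the right is at most
\[
\frac1{\ell L^2}\sum_{j=1}^L\sum_{j'=1}^L|C(j'-j)|\le\frac1{\ell L^2}\cdot L\cdot\sqrt{3\ell^2L}=\sqrt{\frac3L}.\qedhere
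\]
\end{proof}

\section{Main theorem}\label{main}

Let $g_1(p,q)=\sqrt q\,\gamma_q(p,0)$ be the complete Gauss sum. As in \cite{D}, we normalize it by setting
\[
\sigma(p,q)=\frac{g_1(p,q)}{\sqrt q},\qquad \frac{g_1(p,q)}{\epsilon_q\sqrt q},\qquad\text{or}\qquad\frac{g_1(2p,q/2)}{\epsilon_{q/2}\sqrt{q/2}}
\]
for $q\equiv0\bmod4$, $q$ odd, or $q\equiv2\bmod4$, respectively. If $f$ is only Riemann integrable, $\Theta_f\in L^2(\mu)$ is defined by continuity in $f\in L^2(\RR)$. We check in Section \ref{riemann} that this makes sense and that the law of $\Theta_f$ is $\nu_f$.

\begin{thm}\label{thm2}
Under the hypotheses of Theorem \ref{thm1}, let $p$ be uniform in $\ZZ_q^\times\cap q\scrD$. Then
\[
\bigg(\sigma(p,q),\frac{g_f(p,q,N)}{\sqrt N}\bigg)\xrightarrow{d}(Z,\Theta_f),
\]
where $Z$ is independent of $\Theta_f$, and is uniform in $\{\pm1\pm\ii\}$ if $4\mid a$ and in $\{\pm1\}$ otherwise.
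\end{thm}

The second coordinate gives Theorem \ref{thm1}. For the proof, split $\ZZ_q^\times$ into the classes
\[
P(b,s)=\Big\{p\in\ZZ_q^\times:\ p\ell\equiv b\bmod a,\ \leg{ap}\ell=s\Big\},
\]
where $1\le b\le a$, $\gcd(b,a)=1$ and $s=\pm1$. The number of classes is fixed, and each has $(\ell-1)/2$ elements. We shall show that they all have the same limit law.

\begin{prop}\label{class}
Fix $b$ and $s$, and let $p$ be uniform in $P(b,s)$. In the limit \eqref{range},
\[
\bigg(\frac pq,\frac{g_f(p,q,N)}{\sqrt N}\bigg)\xrightarrow{d}(\xi,\Theta_f),
\]
where $\xi$ is uniform in $\TT$ and independent of $\Theta_f$.
\end{prop}

\begin{proof}[Deduction of Theorem \ref{thm2}]
By \eqref{gauss} and \eqref{crt}, $\sigma$ is constant on $P(b,s)$. Its value in the three cases is
\[
(1+\ii)\,\epsilon_b^{-1}\leg ab\epsilon_\ell\,s,\qquad \leg{b\ell}a\leg a\ell s,\qquad \leg{2b\ell}{a/2}\leg{2a}\ell s .
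\]
When $4\mid a$, exactly half of the $b$ are $1\bmod4$. So in every case each value of $Z$ is taken on the same number of classes. By Proposition \ref{class}, for $p$ uniform in $\ZZ_q^\times$ the triple $(\sigma,p/q,g_f/\sqrt N)$ converges in distribution to $(Z,\xi,\Theta_f)$, with independent entries. Since $|\partial\scrD|=0<|\scrD|$, we may condition on $p/q\in\scrD$.
\end{proof}

\section{Proof of Proposition \ref{class} for smooth weights}\label{smooth}

Let $f\in C_c^\infty(\RR)$. It is enough to use test functions $e(m\xi)F(z)$ with $m\in\ZZ$, $F\in C_c^\infty(\CC)$ and $|F|\le1$, because their span is dense in $C_0(\TT\times\CC)$. Put
\[
H(x)=F\big(s\,\epsilon_\ell\,T_b(-x)\big).
\]
Since $M\to\infty$, Lemma \ref{dual}(i), Lemma \ref{horo} and \eqref{sym} give
\begin{equation}\label{mean}
\int_\TT H\,dx\to\int_\scrM F(\Theta_f)\,d\mu .
\end{equation}
Each frequency occurs at most twice in \eqref{T}, and $|\gamma_a(b,n)|^2\le a$. By Parseval's identity,
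\[
\|T_b'\|_2^2\le\frac{8\pi^2a}M\sum_{n\in\ZZ}n^4\Big|\widehat f\Big(\frac nM\Big)\Big|^2=O(M^4).
\]
As $F$ is Lipschitz, it follows that
\begin{equation}\label{var}
\|H'\|_1/\ell=O(M^2/\ell)=O(q/N^2)\to0 .
\end{equation}

The map $p\mapsto r=\overline{4ap}$ is a bijection from $P(b,s)$ onto $\{r\in\ZZ_\ell^\times:\leg r\ell=s\}$. Since $p\bmod a$ is constant on $P(b,s)$, the Chinese remainder theorem gives
\[
e_q(mp)=\eta^m e_\ell(m\overline ap)=\eta^m e_\ell(m'\overline r),\qquad m'=m\,\overline{4a^2},
\]
where $\eta$ is an $a$-th root of unity which does not depend on $p$. By Lemma \ref{dual}(ii),
\[
\EE\bigg[e_q(mp)\,F\bigg(\frac{g_f(p,q,N)}{\sqrt N}\bigg)\bigg]
=\frac{\eta^m}{\ell-1}\sum_{r\in\ZZ_\ell^\times}\Big(1+s\leg r\ell\Big)\,e_\ell(m'\overline r)\,H\Big(\frac r\ell\Big).
\]
For $\ell>|m|$ we have $m'=0$ if and only if $m=0$. Apply Proposition \ref{sample} to each of the two characters, let $\ell\to\infty$, and then let $L\to\infty$. By \eqref{mean} and \eqref{var}, the expectation tends to $\int_\scrM F(\Theta_f)\,d\mu$ if $m=0$, and to $0$ otherwise.\qed

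\section{Proof of Proposition \ref{class} for Riemann integrable weights}\label{riemann}

As in \cite{D}, we approximate in mean square. Let $f$ be Riemann integrable with support in $[-A,A]$. Eventually $2AN<\ell$. For $|h|,|h'|\le AN$, the congruence $h^2\equiv h'^2\bmod q$ then forces $h=\pm h'$, because $\ell$ is prime. Hence
\begin{equation}\label{ms}
\frac1q\sum_{p\in\ZZ_q}\frac{|g_f(p,q,N)|^2}N=\int_\TT\frac{|S_f(x,N)|^2}N\,dx\le\frac2N\sum_{h\in\ZZ}f\Big(\frac hN\Big)^2\to2\|f\|_2^2 .
\end{equation}
For $f\in C_c^\infty(\RR)$, apply Lemma \ref{horo} to $\min(|\Theta_f|^2,K)$ and let $K\to\infty$. By \eqref{ms}, this gives $\|\Theta_f\|_{L^2(\mu)}\le\sqrt2\,\|f\|_2$. The linear map $f\mapsto\Theta_f$ thus extends continuously to $L^2(\RR)$, with the same bound.

Now let $\Psi:\TT\times\CC\to\RR$ be bounded and $1$-Lipschitz, and let $\widetilde f\in C_c^\infty(\RR)$. Apply Section \ref{smooth} to $\widetilde f$ and \eqref{ms} to $f-\widetilde f$. Since $|P(b,s)|\ge q/(3a)$, we get
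\[
\limsup_{\ell\to\infty}\bigg|\EE\,\Psi\bigg(\frac pq,\frac{g_f(p,q,N)}{\sqrt N}\bigg)-\EE\,\Psi(\xi,\Theta_f)\bigg|\le\big(\sqrt{6a}+\sqrt2\big)\,\|f-\widetilde f\|_2 .
\]
The right side can be made arbitrarily small, which proves Proposition \ref{class}. The same approximation, starting from Lemma \ref{horo}, gives $N^{-1/2}S_f(x,N)\xrightarrow{d}\Theta_f$ for $x$ uniform in $\TT$. So $\Theta_f$ has law $\nu_f$, and Theorems \ref{thm1} and \ref{thm2} are proved.\qed

\section{Shorter sums}\label{shorter}

The numerical experiments in \cite{D} suggest that Theorem \ref{thm1} needs no lower bound on the growth of $N$. To confirm this, we adapt an ergodicity argument which Pattison \cite{Pat} used for non-linear horocycles; see also \cite{Luethi}. We make no claim about the joint law with $\sigma$ in the additional range.

\begin{thm}\label{thm3}
Theorem \ref{thm1} remains true if $N^2/q\to\infty$ is replaced by $N\to\infty$.
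\end{thm}

\begin{proof}
By Theorem \ref{thm1} and passage to subsequences, we may assume that $N^2/\ell\to c\in[0,\infty)$. Up to a bounded number of points, the fractions $p/q$ with $p\in\ZZ_q^\times$ form the union of the progressions $b/a+\ell^{-1}\ZZ\bmod1$ with $b\in\ZZ_a^\times$. Fix $b$ and an interval $I\subset[0,1]$. Let $x$ be uniform in $I\cap(b/a+\ell^{-1}\ZZ)$, and let $\lambda$ be a vague limit point of the laws of $\Gamma u_xd_N$. It suffices to show that $\lambda=\mu$. Indeed, $(p/q,g_f/\sqrt N)\xrightarrow{d}(\xi,\Theta_f)$ then follows for smooth $f$, and the approximation in Section \ref{riemann} uses only $N\to\infty$ and $N/q\to0$.

We have $u_{x+t/\ell}\,d_N=u_xd_N\,u_{tN^2/\ell}$. Taking $t=1$ shows that $\lambda$ is invariant under right translation by $u_c$. Integrating over $t\in[0,1]$ and using Lemma \ref{horo} shows that
\[
\mu=\int_0^1\lambda_t\,dt,
\]
where $\lambda_t$ is the right translate of $\lambda$ by $u_{ct}$. If $c=0$, this says that $\lambda=\mu$. If $c>0$, the $\lambda_t$ are $u_c$-invariant probability measures. By mixing, $\mu$ is ergodic for $u_c$, and hence extremal among such measures. So $\lambda_t=\mu$ for almost every $t$, and again $\lambda=\mu$.
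\end{proof}

\end{document}
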